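\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
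\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title[Special cubic fourfolds of discriminant $68$]{Unirationality of the moduli space of special cubic fourfolds of discriminant $68$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hassett divisor $\cC_d$ consists of the smooth cubic fourfolds with a labelling of discriminant $d$. We show that $\cC_{68}$ is unirational, using rational curves of degree nine on Debarre--Voisin fourfolds.
\end{abstract}
\maketitle

\section{Introduction}

Cubic fourfolds that contain unexpected surfaces have been studied since the work of Morin and Fano on quartic scrolls and quintic del Pezzo surfaces. They acquired a Hodge-theoretic meaning with Voisin's Torelli theorem \cite{Vo} and with the discovery by Beauville and Donagi \cite{BD} that the lines on a cubic form a hyperk\"ahler fourfold. Hassett \cite{Ha} then organized them into a sequence of divisors, which play the role that the moduli spaces of polarized $K3$ surfaces play in dimension two.

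A \emph{labelling} of a smooth complex cubic fourfold $Y$ is a primitive rank two sublattice of $H^4(Y,\ZZ)\cap H^{2,2}(Y)$ containing the square of the hyperplane class. Inside the $20$-dimensional moduli space $\cC$ of cubic fourfolds one considers
$$
\cC_d:=\{[Y]\in\cC \mid Y \text{ has a labelling of discriminant } d\}.
$$
This locus is nonempty exactly when $d>6$ and $d\equiv 0,2 \pmod 6$, and it is then an irreducible divisor \cite{Ha}.

Its birational type depends strongly on $d$. Extending the classical cases, Nuer \cite{Nu} obtained the unirationality of $\cC_d$ for $d\leq 38$ and $d=44$. Lai \cite{La} showed that $\cC_{42}$ is uniruled, and its unirationality is due to Farkas--Verra \cite{FV2} and Russo--Staglian\`o \cite{RS}. In the opposite direction, Tanimoto and V\'arilly-Alvarado \cite{TV} proved that $\cC_d$ is of general type for large $d$, and that for $d\equiv 2\pmod 6$ its Kodaira dimension is nonnegative if $d\geq 86$ and $d\neq 92$. It is an open problem to decide how far unirationality extends into the intermediate range; we know of no published case with $d>44$. Our main result is the following.

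\begin{thm}\label{main}
The moduli space $\cC_{68}$ is unirational.
\end{thm}

The parametrizations quoted above start from a surface in $\PP^5$ and let the cubic vary among those containing it. We do not construct the cubics themselves, but only their periods. A general trivector $\sigma$ on a $10$-dimensional vector space $V$ defines a hyperk\"ahler fourfold $X_\sigma\subset G(6,V)$, introduced by Debarre and Voisin \cite{DV}. Along the Heegner divisor $\cD_{68}$ of their period space, these fourfolds have the same transcendental Hodge structures as the cubics in $\cC_{68}$. Associations of this kind are studied in \cite{BFFM}. We deduce Theorem \ref{main} from a parametrization of $\cD_{68}$.

\begin{thm}\label{mainDV}
The divisor $\cD_{68}$ is unirational. Its general point is the period of a Debarre--Voisin fourfold containing a rational curve of degree $9$.
\end{thm}

The unirationality of $\cD_{22}$, $\cD_{24}$ and $\cD_{28}$ was proved by Benedetti and Song \cite{BS}.

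A rational curve in $G(6,V)$ determines a fourfold scroll in $\PP(V^*)$. Our curves are those for which this scroll is the projection of the rational normal scroll $S(2,2,2,3)\subset\PP^{12}$ from a plane meeting four secant lines. This is modelled on the use of nodal surface scrolls in cubic fourfolds by Lai \cite{La} and Farkas--Verra \cite{FV1,FV2}. We put the curves in a linear normal form, and show that the trivectors vanishing along each of them form a vector space of dimension $14$. The main difficulty is to prove that the resulting fourfolds are smooth. For this we specialize to the $\Sp_4$-invariant trivector, where Debarre, Han, O'Grady and Voisin \cite{DHOV} found Hilbert squares of sextic $K3$ surfaces as limits. No computer calculation is needed.

Section \ref{sec:def} collects what we use about the two period maps. In Section \ref{sec:curves} we introduce the curves and determine the number of trivectors vanishing along them. Both theorems are proved in Section \ref{sec:68}. We need the degeneration of \cite{DHOV} for $K3$ surfaces that are not general, so Appendix \ref{app} gives a proof in that setting.

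\section{Debarre--Voisin fourfolds and cubics in $\cC_{68}$}\label{sec:def}

Fix a complex vector space $V$ of dimension $10$. Let $\GG:=G(6,V)$ and let $\cU$ be its tautological subbundle.

\begin{definition}
For $\sigma\in\bw3V^*$, we denote by $X_\sigma\subset\GG$ the zero scheme of the induced section of $\bw3\cU^*$. We call $\sigma$ \emph{regular} if $X_\sigma$ is smooth of dimension $4$.
\end{definition}

Regular trivectors form a dense Zariski open set. If $\sigma$ is regular, then $X_\sigma$ is a hyperk\"ahler fourfold of $K3^{[2]}$ type \cite{DV}. With the Beauville--Bogomolov form $q$, its second cohomology is isometric to
$$\Lambda:=U^{\oplus 3}\oplus E_8(-1)^{\oplus 2}\oplus\langle-2\rangle .$$
The Pl\"ucker class $h$ has square $22$ and divisibility $2$, that is, $q(h,\Lambda)=2\ZZ$. We use $q$ to view curve classes as elements of $H^2(X_\sigma,\QQ)$.

For a sublattice $M\subset\Lambda$ of signature $(1,k)$, the domain
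$$
\Omega_M:=\{[x]\in\PP(M^\perp\otimes\CC)\mid q(x)=0,\ q(x,\bar x)>0\}
$$
has dimension $20-k$. Primitive vectors of $\Lambda$ with divisibility $2$ and given square form a single $O(\Lambda)$-orbit, by Eichler's criterion (see \cite{GHS}). For such a vector $v$ of positive square we may therefore write $\cS_{q(v)}:=O(v^\perp)\backslash\Omega_{\ZZ v}$. This is a quasi-projective variety of dimension $20$. We rely on the following known results.

\begin{itemize}
\item[(A)] \emph{At every regular $\sigma$, the local period map from $\bw3V^*$ to $\Omega_{\ZZ h}$ is a submersion.} This is the local completeness of the family of \cite{DV}. In detail, the hyperplane section of $G(3,V)$ defined by a regular $\sigma$ is smooth \cite{BS}, and its vanishing cohomology is identified with $h^\perp\otimes\QQ$ by \cite[Thm.~1.1]{DV}. By the proof of \cite[Thm.~2.2]{DV}, its $(11,9)$-part is spanned by the residue of $\varpi/\sigma^{10}$, where $\varpi$ trivializes $\omega_{G(3,V)}(10)$, and its $(10,10)$-part is spanned by the residues of the derivatives $-10\,\dot\sigma\,\varpi/\sigma^{11}$, with $\dot\sigma\in\bw3V^*$.

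\item[(B)] \emph{If $h'\in\Lambda$ has square $6$ and divisibility $2$, then $(h'^\perp,-q)$ is the primitive cohomology lattice of a cubic fourfold} \cite{BD}. \emph{The resulting period map $\cC\to\cS_6$ is an algebraic open immersion} \cite{Vo,Ha}. \emph{The periods with a labelling of discriminant $68$ form an irreducible divisor in $\cS_6$, which is the closure $\overline\cC_{68}$ of $\cC_{68}$} \cite{Ha}.
\end{itemize}

\begin{lemma}\label{lattice}
Let $h,e\in\Lambda$, with $h$ of divisibility $2$, satisfy
\begin{equation}\label{gram}
q(h)=22,\qquad q(h,e)=2,\qquad q(e)=-6,
\end{equation}
and set $M:=\ZZ h+\ZZ e$. Then $M^\perp$ has discriminant $68$, the class $h':=h+2e$ has square $6$ and divisibility $2$, and $\Omega_M\subset\Omega_{\ZZ h'}$ is mapped into $\overline\cC_{68}$.
\end{lemma}

\begin{proof}
We have $q(h')=6$ and $q(h',e)=-10$. The divisibility of $h'$ is $2$ because $h'\equiv h \pmod{2\Lambda}$. The vector $\kappa:=5h'+3e$ lies in $h'^\perp$ and has square $-204=-4\cdot 51$, so it is primitive, as $\Lambda$ is even. Moreover $q(\kappa,h'^\perp)\subset 3\ZZ$, and equality holds since $h'^\perp$ has discriminant $3$. The orthogonal complement of $\kappa$ in $h'^\perp$, which is $M^\perp$, thus has discriminant $3\cdot 204/3^2=68$. Its own complement in the unimodular lattice $H^4(Y,\ZZ)$ is a labelling of discriminant $68$, and (B) applies.
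\end{proof}

The image of $\Omega_M$ in $\cS_{22}$ is the Heegner divisor $\cD_{68}$.

\begin{notation}
Sections of $\cO_{\PP^1}(k)$ are written as polynomials of degree at most $k$ in an affine coordinate $t$. Roots and values at $t=\infty$ are understood accordingly. We identify $a\wedge a'$ with $a\otimes a'-a'\otimes a$, and $\PP(-)$ denotes the space of lines.
\end{notation}

\section{Trivectors vanishing along curves of degree nine}\label{sec:curves}

\subsection{Scrolls with four double points}

Let $A$ and $B$ be vector spaces with bases $a_0,a_1,a_2$ and $b_0,\dots,b_3$, and set
$$
\alpha(t):=\sum_{i=0}^2 t^ia_i,\qquad \beta(t):=\sum_{i=0}^3 t^ib_i .
$$
Evaluation on $\alpha(t)$ and $\beta(t)$ identifies $A^*$ and $B^*$ with the spaces of binary quadrics and binary cubics. In the $13$-dimensional space $E:=(A\otimes A)\oplus B$, the subspaces
$$
R_t:=\bigl(A\otimes\alpha(t)\bigr)\oplus\CC\beta(t)
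$$
are the fibres of a bundle $R\simeq\cO_{\PP^1}(-2)^{\oplus3}\oplus\cO_{\PP^1}(-3)$. They sweep out the scroll $S(2,2,2,3)\subset\PP(E)$. To a linear map $g:\bw2A\to B$ we attach the centre of projection
$$
N_g:=\{\omega-g(\omega)\mid\omega\in\bw2A\}\subset E .
$$
A tensor of rank one is never skew, so $N_g\cap R_t=0$ for all $t$.

For a nonzero $p=p_0+p_1t+p_2t^2\in A^*$, the line $\bw2\Ker p$ is spanned by
$$
\omega_p:=p_2\,a_0\wedge a_1-p_1\,a_0\wedge a_2+p_0\,a_1\wedge a_2 .
$$
If $p$ has distinct roots $s,t$, then $\omega_p$ is proportional to $\alpha(s)\wedge\alpha(t)$, and hence lies in $R_s+R_t$. Regarding $p$ and $tp$ as cubics, we define two conics in $\PP(A^*)$ by
$$
n_0(p):=\langle p,g(\omega_p)\rangle,\qquad n_1(p):=\langle tp,g(\omega_p)\rangle .
$$
Their common zeros will be called the \emph{nodes} of $g$. A quadric $p$ with distinct roots $s,t$ is a node if and only if $g(\omega_p)$ is a linear combination of $\beta(s)$ and $\beta(t)$. In that case $N_g$ meets $R_s+R_t$, so the projected scroll has a double point.

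\begin{definition}
If $g$ is injective, we denote by $\gamma\in B^*$ an equation of its image. We call $g$ \emph{admissible} if it is injective and:
\begin{itemize}
\item the cubic $\gamma$ has three distinct roots;
\item $g$ has exactly four nodes, and each of them has two distinct roots, neither of which is a root of $\gamma$.
\end{itemize}
\end{definition}

Admissibility is an open condition, and an example is given in Lemma \ref{example}. Let $\cH$ be the set of surjective linear maps $\varphi:E\to V^*$ whose kernel is $N_g$ for some admissible $g$. Such a map is determined by $g$ and by its restriction to $S^2A\oplus B$, which can be any isomorphism. Thus $\cH$ is open in $\GL_{10}\times\Hom(\bw2A,B)$ and has dimension $112$. Each $\varphi\in\cH$ defines a morphism of degree $9$
$$
f_\varphi:\PP^1\longrightarrow\GG,\qquad t\longmapsto\varphi(R_t)^\perp .
$$

\begin{lemma}\label{theta}
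Let $g$ be admissible. Consider the polynomial maps $\theta:A^*\to B^*$, homogeneous of degree $k$, such that for general $p$ the cubic $\theta(p)$ is divisible by $p$ and annihilates $g(\omega_p)$. They form a vector space of dimension $0$ if $k=2$, and of dimension $1$ if $k=3$.
\end{lemma}

\begin{proof}
The cubics $p$ and $tp$ are independent for every $p\neq0$. Hence $\theta(p)=c_0(p)\,p+c_1(p)\,tp$ for some forms $c_0,c_1$ of degree $k-1$, subject only to $c_0n_0+c_1n_1=0$. As $n_0$ and $n_1$ are coprime, $(c_0,c_1)$ is the product of $(n_1,-n_0)$ and a form of degree $k-3$.
\end{proof}

\begin{lemma}\label{kernel}
At every $\varphi\in\cH$, the differential $T_\varphi\cH\to H^0(f_\varphi^*T_\GG)$ of $\varphi\mapsto f_\varphi$ has kernel of dimension at most $2$.
\end{lemma}

\begin{proof}
A tangent vector is a linear map $\dot\varphi:E\to V^*$ with $\dot\varphi(N_g)\subset\varphi(B)$. It lies in the kernel when $\dot\varphi(R_t)\subset\varphi(R_t)$ for all $t$. It then defines an endomorphism of the bundle $R$. Since $E=H^0(R^*)^*$, we get $\dot\varphi=\varphi\circ\xi$, where $\xi\in\End(E)$ preserves every $R_t$ and is given by
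$$
\xi(a\otimes a')=m(a)\otimes a',\qquad \xi(\beta(t))=c\,\beta(t)+l(t)\otimes\alpha(t).
$$
Here $m\in\End(A)$, $c\in\CC$, and $l(t)\in A$ has degree at most $1$ in $t$. The tangency condition reads $\xi(N_g)\subset N_g+B=\bw2A\oplus B$.

Let $p\in A^*$ have distinct roots $s,t$, and let $v_p\in E^*$ be equal to $p\otimes p$ on $A\otimes A$ and to $0$ on $B$. It annihilates $\bw2A\oplus B$ and $R_s+R_t$. Therefore $v_p\circ\xi$ annihilates $N_g$ and $R_s+R_t$, and in particular $\beta(s)$, $\beta(t)$ and $g(\omega_p)$. Its restriction to $B$ is quadratic in $p$, so it vanishes by Lemma \ref{theta}. This gives $l=0$. It also shows that $v_p\circ\xi$ annihilates $\bw2A$, that is, $(p\circ m)\otimes p$ is symmetric for all $p$. Hence $m$ is a scalar.
\end{proof}

\subsection{The space of trivectors}

For $\varphi\in\cH$ we set
$$
\Sigma_\varphi:=\Ker\bigl(\bw3V^*\longrightarrow H^0(\PP^1,f_\varphi^*\bw3\cU^*)\bigr),
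$$
so that $\sigma\in\Sigma_\varphi$ if and only if $f_\varphi(\PP^1)\subset X_\sigma$. Our parameter space is
$$
\cP:=\{(\varphi,\sigma)\mid\varphi\in\cH,\ \sigma\in\Sigma_\varphi\},
$$
with its projection $\pr:\cP\to\bw3V^*$.

\begin{prop}\label{fourteen}
\begin{itemize}
\item[(i)] For every $\varphi\in\cH$ one has $\dim\Sigma_\varphi=14$. Hence $\cP$ is a vector bundle over $\cH$, and is a smooth rational variety of dimension $126$.
\item[(ii)] If $(\varphi,\sigma)\in\cP$ and $X_\sigma$ is smooth, of any dimension, then
$$\rk\, d\!\pr_{(\varphi,\sigma)}\ \geq\ 124-h^0(f_\varphi^*T_{X_\sigma}).$$
\end{itemize}
\end{prop}

\begin{proof}
We identify $V^*$ with $E/N_g$. Choose $\eta\in B$ with $\langle\gamma,\eta\rangle=1$. As $g$ is injective, we have
$$
V^*=(A\otimes A)\oplus\CC\eta,\qquad B=\bw2A\oplus\CC\eta,\qquad \beta(t)=\omega(t)+\gamma(t)\eta,
$$
with $\omega(t)\in\bw2A$. In these terms $g$ is the inclusion. Set $\bar A_t:=A/\CC\alpha(t)$. A bar will denote images under $A\otimes A\to A\otimes\bar A_t$ and its exterior powers. For $p\in A^*$, we write $y\mapsto y[p]$ for the map $1\otimes p:A\otimes A\to A$ and its exterior powers. This map factors through $A\otimes\bar A_t$ if $t$ is a root of $p$. For $p\neq0$ it sends $\bw2A$ onto $\Ker p$, with kernel $\CC\omega_p$.

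\smallskip
\emph{Upper bound.} Write $\sigma\in\Sigma_\varphi$ as $\sigma_3+\eta\wedge\sigma_2$, with $\sigma_k\in\bw k(A\otimes A)$. The vanishing of $\sigma$ modulo $R_t$ means that $(\bar\sigma_3+\eta\wedge\bar\sigma_2)\wedge(\bar\omega(t)+\gamma(t)\eta)=0$. Taking the coefficient of $\eta$, we find
\begin{equation}\label{star}
\gamma(t)\,\bar\sigma_3=\bar\omega(t)\wedge\bar\sigma_2\quad\text{in }\bw3(A\otimes\bar A_t),\text{ for all }t.
\end{equation}
Define a linear form $\theta_\sigma(p):B\to\bw3A\simeq\CC$ by
$$
\eta\longmapsto-\sigma_3[p],\qquad \omega\longmapsto\omega[p]\wedge\sigma_2[p]\quad(\omega\in\bw2A).
$$
It is cubic in $p$ and annihilates $\omega_p$. By \eqref{star} it also annihilates $\beta(t)$ for each root $t$ of $p$. By Lemma \ref{theta}, the equation $\theta_\sigma=0$ imposes at most one linear condition on $\Sigma_\varphi$. When it holds, $\sigma_2[p]$ lies in $\bw2\Ker p$, so $\sigma_2[p]=c(p)\,\omega_p$ for a linear form $c$. It follows that
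$$
\Sigma':=\{\sigma\in\Sigma_\varphi\mid\sigma_2[p]=0\text{ for all }p\}
$$
has codimension at most $4$ in $\Sigma_\varphi$. We show that $\dim\Sigma'\leq10$.

Let $\sigma\in\Sigma'$. Then $\sigma_2$ lies in the first summand of
$$\bw2(A\otimes A)=(S^2A\otimes\bw2A)\oplus(\bw2A\otimes S^2A).$$
Thus $\bar\sigma_2$ is the tensor product of a generator of $\bw2\bar A_t$ and an element $\nu(t)\in S^2A$, which is quadratic in $t$ and vanishes identically only if $\sigma_2=0$. The smallest subspace of $A\otimes\bar A_t$ supporting the bivector $\bar\sigma_2$ is $\operatorname{Im}\nu(t)\otimes\bar A_t$.

Let $t$ be a root of $\gamma$, so that $\omega(t)=\beta(t)\neq0$. The tensor $\bar\omega(t)\in A\otimes\bar A_t$ has rank two. Otherwise $\omega(t)[p]=0$ for some $p\neq0$ vanishing at $t$. Then $\omega_p$ would be proportional to $\beta(t)$, and $p$ would be a node sharing a root with $\gamma$. Now \eqref{star} gives $\bar\omega(t)\wedge\bar\sigma_2=0$. If $\bar\sigma_2$ were nonzero, it would be supported on a plane containing $\bar\omega(t)$. This plane would be of the form $a\otimes\bar A_t$, which contains no tensor of rank two. So $\nu$ vanishes at the three roots of $\gamma$, and $\sigma_2=0$.

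By \eqref{star} we now have $\bar\sigma_3=0$ for all $t$. We use the decomposition
$$
\bw3(A\otimes A)=(S^3A\otimes\bw3A)\oplus(S_{2,1}A\otimes S_{2,1}A)\oplus(\bw3A\otimes S^3A),
$$
which is functorial in each factor. An element of $S^3A$ with zero image in every $S^3\bar A_t$ is a plane cubic containing infinitely many lines, so it is zero. An element of $S_{2,1}A\simeq\mathfrak{sl}(A)$ with zero image in every $S_{2,1}\bar A_t$ is a traceless endomorphism having every $\alpha(t)$ as an eigenvector, so it is zero too. Therefore $\sigma_3$ lies in the first summand, which has dimension $10$. This proves $\dim\Sigma_\varphi\leq14$.

\smallskip
\emph{Lower bound.} The bundle $F:=f_\varphi^*\bw3\cU^*$ is globally generated, of rank $20$ and degree $90$. Hence $h^0(F)=110$. It suffices to find four independent linear forms on $H^0(F)$ that vanish on the image of $\bw3V^*$, for then $\dim\Sigma_\varphi\geq120-106$.

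Let $p$ be a node with roots $s,t$, and write $\omega_p=c\,\beta(s)+c'\beta(t)$. Since $c\gamma(s)+c'\gamma(t)=0$ and $\gamma(s)\neq0$, we have $c'\neq0$. Extend $1\otimes p$ to a map $\pi_p:V^*\to A$ by requiring $\pi_p(\beta(s))=0$. As $\pi_p(\omega_p)=0$, also $\pi_p(\beta(t))=0$. So $\pi_p$ factors through both fibres $V^*/R_s$ and $V^*/R_t$ of $f_\varphi^*\cU^*$. The linear form
$$
\lambda_p:H^0(F)\longrightarrow\bw3A,\qquad \psi\longmapsto(\bw3\pi_p)(\psi(s))-(\bw3\pi_p)(\psi(t)),
$$
vanishes on the image of $\bw3V^*$.

To see that the four forms $\lambda_p$ are independent, we compose them with the map on global sections induced by
$$\bw3A\otimes S^3\bar A\hookrightarrow\bw3(A\otimes\bar A)\longrightarrow F,$$
where $\bar A$ is the bundle with fibres $\bar A_t$. The surface $\PP(\bar A^*)$ of quadrics with a marked root is the double cover $\PP^1\times\PP^1$ of $\PP(A^*)$. Thus sections of $S^3\bar A$ are forms $G$ of bidegree $(3,3)$, and $\lambda_p(G)=G(s,t)-G(t,s)$ up to a nonzero factor. Take for $G$ the product of the equation of the diagonal and the pull-back of a conic. Then $\lambda_p(G)$ is a fixed nonzero multiple of the value of the conic at $p$. The nodes are the complete intersection of two conics, so they impose independent conditions on conics. This proves (i).

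\smallskip
For (ii), a vector in the kernel of $d\!\pr$ is a tangent vector to $\cH$ whose image in $H^0(f_\varphi^*T_\GG)$ lies in $H^0(f_\varphi^*T_{X_\sigma})$. By Lemma \ref{kernel}, this kernel has dimension at most $2+h^0(f_\varphi^*T_{X_\sigma})$.
\end{proof}

\section{The divisors $\cD_{68}$ and $\cC_{68}$}\label{sec:68}

Let $\cP^\circ\subset\cP$ be the open set where $\sigma$ is regular. Theorems \ref{main} and \ref{mainDV} are both contained in the next statement.

\begin{thm}\label{dominant}
The variety $\cP^\circ$ is nonempty and rational, and the periods of $X_\sigma$ define dominant morphisms $\cP^\circ\to\cD_{68}$ and $\cP^\circ\to\overline\cC_{68}$.
\end{thm}

Let $W$ be a symplectic vector space of dimension $4$. We take $V=S^2W=\mathfrak{sp}(W)$, identify it with $V^*$ by the Killing form $(\ ,\ )$, and consider the invariant trivector
$$
\sigma_0(x,y,z):=([x,y],z).
$$
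The Lagrangian planes $L_x\subset W$ are parametrized by the points $x$ of a smooth quadric threefold $Q\subset\PP^4$, with hyperplane class $H$. On a Hilbert square we keep the same name for the class induced by a divisor, and we write $2\delta$ for the class of the locus of nonreduced subschemes.

Proposition \ref{degeneration} provides an isomorphism
$$
j:Q^{[2]}\longrightarrow X_{\sigma_0},\qquad j(x+y)=(L_x\cdot L_y)^\perp\quad(x\neq y),
$$
under which the Pl\"ucker class becomes $2H-\delta$. It also provides a surjection $\mu:\bw3V^*\to H^0(\cO_Q(3))$ that governs the deformations of $X_{\sigma_0}$. We first find a point of $\cP$ over $\sigma_0$.

\begin{lemma}\label{example}
There exist a smooth rational quintic $C\subset Q$ spanning $\PP^4$ and a map $\varphi_0\in\cH$ such that $f_{\varphi_0}$ maps $\PP^1$ isomorphically onto a line in the plane $C^{[2]}\subset Q^{[2]}\simeq X_{\sigma_0}$.
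\end{lemma}

\begin{proof}
Choose a basis $w_0,\dots,w_3$ of $W$ in which the symplectic form is $w_0^*\wedge w_2^*-w_1^*\wedge w_3^*$, and set
$$
u(x):=w_0+xw_1+x^2w_2,\qquad v(x):=-x^2w_0+w_1-xw_2+(x^3-1)w_3 .
$$
The Pl\"ucker coordinates of $u\wedge v$, in the order $01,02,03,12,13,23$, are
$$
1+x^3,\quad x^4-x,\quad x^3-1,\quad -2x^2,\quad x^4-x,\quad x^5-x^2 .
$$
So the planes $\langle u(x),v(x)\rangle$ are Lagrangian. They describe a curve $C\subset Q$ projectively equivalent to $(1:x^4-x:x^2:x^3:x^5)$, which is a smooth nondegenerate quintic. The pairs $\{x,-x\}$ form a line in $C^{[2]}$, with coordinate $t=x^2$.

For general $x$, the space $L_x\cdot L_{-x}$ is spanned by the vectors $r_1,\dots,r_4$ defined by
$$
u(x)u(-x)=r_1,\qquad u(\pm x)v(\mp x)=r_2\mp x\,r_3,\qquad v(x)v(-x)=r_4 .
$$
Expanding, we obtain
\begin{align*}
r_1&=w_0^2+(2w_0w_2-w_1^2)\,t+w_2^2\,t^2,\\
r_2&=(w_0w_1-w_0w_3)+(2w_1w_2-w_0^2-w_2w_3)\,t-(w_0w_2+w_1w_3)\,t^2,\\
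r_3&=(w_1w_3-w_0w_2-w_1^2)+(w_0w_1+w_0w_3-w_2^2)\,t+w_2w_3\,t^2,\\
r_4&=(w_1-w_3)^2-(2w_0w_1-2w_0w_3+w_2^2)\,t+(w_0^2+2w_2w_3)\,t^2-w_3^2\,t^3 .
\end{align*}
Define $\varphi_0:E\to S^2W$ by sending
$$
a_0\otimes\alpha(t),\quad a_1\otimes\alpha(t),\quad a_2\otimes\alpha(t),\quad\beta(t)
$$
to $2r_2$, $-r_1$, $2r_3$ and $r_4+2tr_2-2r_3$, respectively. In particular
\begin{align*}
\varphi_0(b_0)&=3w_1^2-4w_1w_3+2w_0w_2+w_3^2, & \varphi_0(b_1)&=w_2^2-2w_0w_1-2w_0w_3,\\
\varphi_0(b_2)&=4w_1w_2-w_0^2-2w_2w_3, & \varphi_0(b_3)&=-w_3^2-2w_0w_2-2w_1w_3 .
\end{align*}
The nine coefficients of $r_1,r_2,r_3$ span the same space as the nine monomials other than $w_3^2$, so $\varphi_0$ is surjective. Comparing coefficients shows that its kernel is $N_g$, where
$$
g(a_0\wedge a_1)=b_2,\qquad g(a_0\wedge a_2)=\tfrac23(b_0+b_3),\qquad g(a_1\wedge a_2)=b_1 .
$$
This map is injective, with $\gamma=1-t^3$, and
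$$
n_0=p_2^2+\tfrac13p_0p_1,\qquad n_1=p_0^2+\tfrac13p_1p_2 .
$$
The nodes are the quadric $t$, with roots $0$ and $\infty$, and the three quadrics $t^2-3\zeta^2t+\zeta$ with $\zeta^3=1$, whose roots are $\zeta^2(3\pm\sqrt5)/2$. Hence $g$ is admissible. By construction $f_{\varphi_0}(x^2)$ is the image under $j$ of the pair $\{x,-x\}$.
\end{proof}

\begin{prop}\label{smoothing}
There is a point $(\varphi,\sigma)\in\cP$ with the following properties:
\begin{itemize}
\item[(i)] the trivector $\sigma$ is regular;
\item[(ii)] the class $e:=\frac12h-f_{\varphi*}[\PP^1]\in H^2(X_\sigma,\QQ)$ is integral and satisfies \eqref{gram};
\item[(iii)] the differential of $\pr$ at $(\varphi,\sigma)$ has rank at least $119$.
\end{itemize}
\end{prop}

\begin{proof}
Set $f_0:=f_{\varphi_0}$. The pull-back by $f_0$ of the universal subscheme over $Q^{[2]}$ is the curve $C\subset\PP^1\times Q$, mapped to the first factor with degree $2$. Its normal bundle is globally generated, of rank $3$ and degree $4+15-2=17$. Therefore
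$$
h^0(f_0^*T_{Q^{[2]}})=h^0(N_{C/\PP^1\times Q})=20 .
$$
By Proposition \ref{fourteen}(ii), the image $I\subset\bw3V^*$ of $d\!\pr$ at $(\varphi_0,\sigma_0)$ has dimension at least $104$. The kernel of $\mu$ has dimension $120-30=90$, so $\dim\mu(I)\geq14$.

Let $\dot\sigma\in I$. Differentiating the identity $f_\varphi^*\sigma=0$ shows that $f_0^*\dot\sigma$ comes from a section of $f_0^*T_\GG$ through $d\sigma_0$. By Proposition \ref{degeneration}(ii), its image in $H^0(f_0^*\cO_Q(3)^{[2]})=H^0(\cO_C(3))$ is zero. In other words,
$$\mu(I)\subset H^0(\cI_{C/Q}(3)).$$
A nondegenerate integral curve of degree $d$ in $\PP^r$ is $(d+2-r)$-regular \cite{GLP}, so $C$ is $3$-regular. Hence $\cI_{C/Q}(3)$ is globally generated and $h^0(\cI_{C/Q}(3))=30-16=14$. The above inclusion is thus an equality. A general member $S$ of $|\cI_{C/Q}(3)|$ is smooth away from $C$ by Bertini's theorem. It is smooth along $C$ because $N^*_{C/Q}(3)$ is globally generated of rank two. So $S$ is a sextic $K3$ surface.

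As $\cP$ is smooth, there is a holomorphic arc $(\varphi_z,\sigma_z)$ in $\cP$ through $(\varphi_0,\sigma_0)$ such that $\mu$ sends the derivative of $\sigma_z$ at $z=0$ to an equation of $S$. By Proposition \ref{degeneration}(iii), the trivector $\sigma_z$ is regular for small $z\neq0$, and the fourfolds $X_{\sigma_z}$ form a smooth proper family with central fibre $S^{[2]}$. In this family $f_{\varphi_z}$ specializes to $f_0$, whose image is a line $\ell$ in the plane $P:=C^{[2]}\subset S^{[2]}$. We take $(\varphi,\sigma):=(\varphi_z,\sigma_z)$ for a small $z\neq0$, which gives (i).

Property (ii) can be checked on $S^{[2]}$. There $\ell\cdot D=C\cdot D$ for $D\in H^2(S,\ZZ)$, and $\ell\cdot\delta=1$. Since $q(\delta)=-2$, the class of $\ell$ is $C-\frac12\delta$. Hence
$$
h=2H-\delta,\qquad e=H-C ,
$$
and \eqref{gram} follows from $H^2=6$, $H\cdot C=5$ and $C^2=-2$.

Finally, $P$ is Lagrangian, so its normal bundle is $\Omega_P$. Thus $f_0^*T_{S^{[2]}}$ is an extension of $\cO_{\PP^1}(-1)\oplus\cO_{\PP^1}(-2)$ by $\cO_{\PP^1}(2)\oplus\cO_{\PP^1}(1)$, and its space of sections has dimension $5$. By semicontinuity $h^0(f_\varphi^*T_{X_\sigma})\leq5$, and Proposition \ref{fourteen}(ii) yields (iii).
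\end{proof}

\begin{proof}[Proof of Theorem \ref{dominant}]
By Propositions \ref{fourteen} and \ref{smoothing}, the variety $\cP^\circ$ is nonempty, smooth and rational. It carries the smooth projective family of the $X_\sigma$, together with the family of maps $f_\varphi$. Hence $h$ and $e=\frac12h-f_{\varphi*}[\PP^1]$ are monodromy invariant classes of type $(1,1)$. As $\cP^\circ$ is connected, Proposition \ref{smoothing}(ii) holds at each of its points. The local period maps therefore take values in the $19$-dimensional domain $\Omega_M$ of Lemma \ref{lattice}.

The monodromy fixes both $h$ and $h'=h+2e$. So the local period maps glue to holomorphic maps $\cP^\circ\to\cS_{22}$ and $\cP^\circ\to\cS_6$, which are algebraic by Borel's theorem \cite{Bo}. Their images lie in $\cD_{68}$ and, by Lemma \ref{lattice}, in $\overline\cC_{68}$.

At the point of Proposition \ref{smoothing}, the image of $d\!\pr$ has codimension at most one in $\bw3V^*$. By (A), the local period map of $\cP^\circ$ has rank at least $19$ there, so its image contains an open subset of $\Omega_M$. Since $\cD_{68}$ and $\overline\cC_{68}$ are irreducible of dimension $19$, both morphisms are dominant.
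\end{proof}

\appendix

\section{The $\Sp_4$-invariant trivector}\label{app}

We keep the notation introduced at the beginning of Section \ref{sec:68}, and denote by $\cO_Q(3)^{[2]}$ the rank two bundle on $Q^{[2]}$ with fibre $H^0(\cO_Z(3))$ at $Z$. The variety $X_{\sigma_0}$ and its general one-parameter deformations were described by Debarre, Han, O'Grady and Voisin \cite{DHOV}; see also \cite{Hi} for the zero locus of the invariant $3$-form of a semisimple Lie algebra. The following proposition is essentially theirs. The point for us is that $S$ may be any smooth cubic section of $Q$.

\begin{prop}\label{degeneration}
\begin{itemize}
\item[(i)] The rule $x+y\mapsto(L_x\cdot L_y)^\perp$ extends to an isomorphism of schemes $j:Q^{[2]}\to X_{\sigma_0}$, and $j^*\cO_\GG(1)$ has class $2H-\delta$.
\item[(ii)] There are a linear surjection $\mu:\bw3V^*\to H^0(\cO_Q(3))$ and an exact sequence
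$$
0\longrightarrow T_{Q^{[2]}}\longrightarrow j^*T_\GG\xrightarrow{\ d\sigma_0\ }j^*\bw3\cU^*\longrightarrow\cO_Q(3)^{[2]}\longrightarrow0
$$
whose last map sends the section defined by any $\sigma$ to the section defined by $\mu(\sigma)$.
\item[(iii)] Let $\sigma_z=\sigma_0+z\dot\sigma+O(z^2)$ be a holomorphic arc such that $\mu(\dot\sigma)$ cuts out a smooth surface $S\subset Q$. Over a small disc $\Delta$ there is a closed submanifold $\cX\subset\GG\times\Delta$, smooth over $\Delta$, with fibres $\cX_0=j(S^{[2]})$ and $\cX_z=X_{\sigma_z}$ for $z\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\widetilde Q$ be the blow-up of $Q\times Q$ along the diagonal. It is the universal double cover of $Q^{[2]}$. For $x\neq y$, the multiplication $L_x\otimes L_y\to S^2W$ is injective. Near the exceptional divisor, choose a local equation $\varepsilon$ for it and a local frame $u,v$ of the tautological bundle $L$. The sections
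$$
u(x)u(y),\quad v(x)v(y),\quad u(x)v(y),\quad \varepsilon^{-1}\bigl(u(x)v(y)-v(x)u(y)\bigr)
$$
are regular. At the point given by a nonzero tangent vector $\xi\in\Hom(L_x,W/L_x)$, they span the $4$-dimensional space
\begin{equation}\label{limit}
S^2L_x+\CC\bigl(u\,\xi(v)-v\,\xi(u)\bigr).
\end{equation}
We obtain a symmetric morphism $\widetilde Q\to\GG$, which descends to $j:Q^{[2]}\to\GG$. The same frame shows that $j^*\cO_\GG(1)$ has class $2H-\delta$.

This class is $H+(H-\delta)$, the pull-back of an ample class under the injective morphism $Q^{[2]}\to\operatorname{Sym}^2Q\times G(2,5)$. So $j$ is finite. If $L_x\cap L_y=0$, the base locus of the quadrics in $L_x\cdot L_y$ consists of the two lines of $\PP(W^*)$ annihilating $L_x$ and $L_y$. So $j$ is birational onto its image. In the same case $j(x+y)=S^2L_x\oplus S^2L_y$ is the sum of the parts of degree $\pm1$ of a grading of $\mathfrak{sp}(W)$, and $\sigma_0$ vanishes on it. Hence $j(Q^{[2]})\subset X_{\sigma_0}$.

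We claim that the Zariski tangent spaces of $X_{\sigma_0}$ have dimension at most $6$ along $j(Q^{[2]})$. By semicontinuity and Borel's fixed point theorem, it is enough to consider the point of $Q^{[2]}$ fixed by a Borel subgroup of $\Sp(W)$. There $\xi$ has rank one and \eqref{limit} is the nilradical $\mathfrak n$ of the Borel subalgebra $\mathfrak b=\mathfrak n^\perp$. A tangent vector to $X_{\sigma_0}$ at $\mathfrak b$ is a bilinear form $\psi$ on $\mathfrak b\times\mathfrak n$ such that
$$
\psi(x,[y,z])+\psi(y,[z,x])+\psi(z,[x,y])=0\qquad(x,y,z\in\mathfrak b).
$$
Let $e_1,e_2$ be root vectors for the short and the long simple root, set $e_3:=[e_1,e_2]$ and $e_4:=[e_1,e_3]$, and let $\chi_i$ be the root of $e_i$. Let $k,k'$ vary in the Cartan subalgebra. The triples $(k,k',e_i)$ give $\psi(k,e_i)=c_i\chi_i(k)$ for some constants $c_i$. The triples $(k,e_i,e_l)$ with $i\neq l$ give
$$
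\chi_l(k)\,\psi(e_i,e_l)-\chi_i(k)\,\psi(e_l,e_i)=\psi(k,[e_i,e_l]),
$$
which expresses $\psi(e_i,e_l)$ in terms of $c_1,\dots,c_4$. The triples $(e_1,e_2,e_3)$ and $(e_1,e_3,e_4)$ give $\psi(e_3,e_3)=\psi(e_2,e_4)$ and $\psi(e_4,e_4)=0$. Thus $\psi$ is determined by $c_1,\dots,c_4$, $\psi(e_1,e_1)$ and $\psi(e_2,e_2)$, as claimed.

It follows that the sixfold $j(Q^{[2]})$ is a smooth connected component of the scheme $X_{\sigma_0}$. Being finite and birational, $j$ is an isomorphism onto it. There is no other component. Indeed, the incidence variety $\{(U,\sigma)\mid U\in X_\sigma\}$ is a vector bundle over $\GG$, and it is proper over $\bw3V^*$ with connected general fibre. By Stein factorization every $X_\sigma$ is connected.

\smallskip
(ii) The subspaces $S^2L_x\subset V$ form a rank three bundle on $Q$ with determinant $\cO_Q(-3)$. Restricting trivectors to them defines $\mu$. This map is nonzero and equivariant, and its target is an irreducible $\Sp(W)$-module, so it is surjective.

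On $\widetilde Q$ we have an inclusion of bundles $S^2L_x\subset j(x+y)$, since it holds generically. Restriction therefore defines a map $j^*\bw3\cU^*\to\cO_Q(3)^{[2]}$ compatible with $\mu$. It is surjective because $\cO_Q(3)$ is very ample. It vanishes on the image of $d\sigma_0$ because $S^2L_x$ is abelian, that is, $\sigma_0(S^2L_x,S^2L_x,V)=0$. By (i), the map $d\sigma_0$ has kernel $T_{Q^{[2]}}$ and constant rank $24-6=18$. Its cokernel has rank two, so the sequence is exact.

\smallskip
(iii) For small $z$, the scheme $X_{\sigma_z}$ lies in any given neighbourhood of $X_{\sigma_0}$. By (i), near each point of $X_{\sigma_0}$ there are coordinates $(y,y')\in\CC^{18}\times\CC^6$ on $\GG$ and a frame of $\bw3\cU^*$ in which $\sigma_0=(y,0)$. Then
$$\sigma_z=(y+z\Phi,\ z\Psi),$$
where $\Phi$ and $\Psi$ are holomorphic in $(y,y',z)$, with values in $\CC^{18}$ and $\CC^2$. The twenty equations $y+z\Phi=\Psi=0$ define $X_{\sigma_z}$ for $z\neq0$. For $z=0$ they define, by (ii), the zero scheme of the section of $\cO_Q(3)^{[2]}$ given by $\mu(\dot\sigma)$. This scheme is $S^{[2]}$, which is smooth of dimension $4$. By the Jacobian criterion, these equations define a family that is smooth over $\Delta$ near $z=0$. It therefore coincides there with the closure $\cX$ of $\bigcup_{z\neq0}X_{\sigma_z}\times\{z\}$. As $X_{\sigma_0}$ is compact, the statement follows after shrinking $\Delta$.
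\end{proof}

\begin{thebibliography}{DHOV}

\bibitem[BD]{BD} A.~Beauville, R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension $4$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 703--706.

\bibitem[BS]{BS} V.~Benedetti, J.~Song, \emph{Some divisors in the moduli space of Debarre--Voisin varieties}, arXiv:2106.06859.

\bibitem[Bo]{Bo} A.~Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6} (1972), 543--560.

\bibitem[BFFM]{BFFM} C.~Brooke, L.~Flapan, S.~Frei, L.~Marquand, \emph{Peskine sixfolds and Debarre--Voisin fourfolds with associated cubic fourfolds}, arXiv:2509.18339.

\bibitem[DHOV]{DHOV} O.~Debarre, F.~Han, K.~O'Grady, C.~Voisin, \emph{Hilbert squares of K3 surfaces and Debarre--Voisin varieties}, J. \'Ec. polytech. Math. \textbf{7} (2020), 653--710.

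\bibitem[DV]{DV} O.~Debarre, C.~Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. reine angew. Math. \textbf{649} (2010), 63--87; numbering as in arXiv:0904.3974.

\bibitem[FV1]{FV1} G.~Farkas, A.~Verra, \emph{The universal K3 surface of genus $14$ via cubic fourfolds}, J. Math. Pures Appl. \textbf{111} (2018), 1--20.

\bibitem[FV2]{FV2} G.~Farkas, A.~Verra, \emph{The unirationality of the moduli space of K3 surfaces of genus $22$}, Math. Ann. \textbf{380} (2021), 953--973.

\bibitem[GHS]{GHS} V.~Gritsenko, K.~Hulek, G.~K.~Sankaran, \emph{Moduli spaces of irreducible symplectic manifolds}, Compos. Math. \textbf{146} (2010), 404--434.

\bibitem[GLP]{GLP} L.~Gruson, R.~Lazarsfeld, C.~Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

\bibitem[Ha]{Ha} B.~Hassett, \emph{Special cubic fourfolds}, Compos. Math. \textbf{120} (2000), 1--23.

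\bibitem[Hi]{Hi} P.~Hivert, \emph{Equations of some wonderful compactifications}, Ann. Inst. Fourier \textbf{61} (2011), 2121--2138.

\bibitem[La]{La} K.-W.~Lai, \emph{New cubic fourfolds with odd-degree unirational parametrizations}, Algebra Number Theory \textbf{11} (2017), 1597--1626.

\bibitem[Nu]{Nu} H.~Nuer, \emph{Unirationality of moduli spaces of special cubic fourfolds and K3 surfaces}, Algebr. Geom. \textbf{4} (2017), 281--289.

\bibitem[RS]{RS} F.~Russo, G.~Staglian\`o, \emph{Trisecant flops, their associated K3 surfaces and the rationality of some cubic fourfolds}, J. Eur. Math. Soc. \textbf{25} (2023), 2435--2482.

\bibitem[TV]{TV} S.~Tanimoto, A.~V\'arilly-Alvarado, \emph{Kodaira dimension of moduli of special cubic fourfolds}, J. reine angew. Math. \textbf{752} (2019), 265--300.

\bibitem[Vo]{Vo} C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\PP^5$}, Invent. Math. \textbf{86} (1986), 577--601; erratum, \textbf{172} (2008), 455--458.

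\end{thebibliography}

\end{document}
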